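\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{claim}{Claim}[section]
\newtheorem{conclusion}[claim]{Conclusion}
\newtheorem{observation}[claim]{Observation}
\newtheorem{fact}[claim]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[claim]{Definition}
\newtheorem{discussion}[claim]{Discussion}
\newtheorem{question}[claim]{Question}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\cH}{\mathscr H}
\newcommand{\cP}{\mathscr P}
\newcommand{\cF}{\mathscr F}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bfV}{\mathbf V}
\newcommand{\bfW}{\mathbf W}
\newcommand{\bfG}{\mathbf G}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}

\begin{document}

\title[The symmetric group of a singular cardinal]{The cofinality of the symmetric group of a strong limit singular cardinal}
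\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sharp and Thomas asked in 1995 whether the cofinality $c(\Sym(\mu))$ of the symmetric group can exceed $\mu^+$ when $\mu$ is singular. We show that it can. From a supercompact cardinal we obtain a strong limit $\mu$ of any prescribed cofinality, with $2^\mu$ prescribed, such that $c(\Sym(\mu))$ is any prescribed regular cardinal in $(\mu,\cf(2^\mu)]$. For finite gaps, $\mu$ can be $\aleph_\omega$. The existence of a strong limit singular $\mu$ with $c(\Sym(\mu))>\mu^+$ is equiconsistent with $o(\kappa)=\kappa^{++}$. The proofs adapt the method of Po\'or and Shelah for reading Prikry names from ground model codes.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent \S0\quad Introduction
\smallskip

\noindent \S1\quad The frame and its consequences for the symmetric group

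\noindent\hspace*{2em}[A chain of subgroups is turned into a chain of sets of ground model codes.]
\smallskip

\noindent \S2\quad Three classical forcings fit the frame

\noindent\hspace*{2em}[Prikry forcing, Magidor forcing, and Prikry forcing with collapses.]
\smallskip

\noindent \S3\quad Preparing the measure

\noindent\hspace*{2em}[A measure is found for each possible value, and the main results follow.]

\section{Introduction}

\subsection{Background}

The \emph{cofinality} $c(G)$ of a group $G$ which is not finitely generated is the least length of an increasing chain of proper subgroups with union $G$. It is a regular cardinal. Macpherson and Neumann \cite{MN} proved that $c(\Sym(\mu))>\mu$ for every infinite cardinal $\mu$, so
\[
\mu^+\le c(\Sym(\mu))\le\cf(2^\mu).
\]

For $\mu=\aleph_0$ the value is independent of ZFC \cite{ST94} and lies between $\mathfrak g$ and $\mathfrak d$ \cite{BL,ST95a}. For regular uncountable $\mu$, Sharp and Thomas \cite{ST95b} showed that the displayed inequalities are optimal. If GCH holds and $\mu<\theta=\cf(\theta)\le\cf(\chi)$, then a cofinality preserving forcing gives $c(\Sym(\mu))=\theta$ and $2^\mu=\chi$. Later Friedman and Zdomskyy \cite{FZ} obtained $c(\Sym(\mu))=\mu^{++}$ at a measurable $\mu$ from a hypermeasurable cardinal.

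The proof in \cite{ST95b} uses a uniformization principle from Mekler--Shelah \cite{MS}. The form of the principle needed there is false at singular cardinals, and Sharp and Thomas asked whether the following is consistent:
\begin{enumerate}
\item[$(*)$] $\mu$ is singular and $c(\Sym(\mu))>\mu^+$.
\end{enumerate}
We know of no earlier model of $(*)$. We answer the question and obtain the same range of values as in the regular case. The results are the following.
\begin{enumerate}
\item[(A)] Assume GCH, $\kappa$ is supercompact, $\sigma<\kappa<\theta\le\cf(\chi)$, and $\sigma,\theta$ are regular. Then in a forcing extension $\kappa$ is a strong limit of cofinality $\sigma$, $2^\kappa=\chi$ and $c(\Sym(\kappa))=\theta$ (Conclusion \ref{A}).
\item[(B)] For $1\le m\le n<\omega$ it is consistent, relative to a supercompact, that $\aleph_\omega$ is a strong limit, $2^{\aleph_\omega}=\aleph_{\omega+n}$ and $c(\Sym(\aleph_\omega))=\aleph_{\omega+m}$ (Conclusion \ref{B}).
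\item[(C)] The existence of a strong limit $\mu$ satisfying $(*)$ is equiconsistent with the existence of a cardinal $\kappa$ of Mitchell order $\kappa^{++}$ (Conclusion \ref{C}).
\item[(D)] In ZFC, if $\mu$ is a strong limit singular of uncountable cofinality, $2^\nu\le\nu^{+n}$ for stationarily many cardinals $\nu<\mu$, and $2^\mu=\mu^{+n}$, then $c(\Sym(\mu))=\mu^{+n}$ (Claim \ref{silver}).
\end{enumerate}
In all our models $\mu$ is a strong limit. We do not determine whether $(*)$ can be forced without large cardinals at a $\mu$ which is not a strong limit.

The idea behind (A)--(C) comes from the work of Po\'or and Shelah \cite{PS} on universal graphs. They replace each bit of an object in a Prikry-type extension by a ground model code, which computes the bit from a bounded part of the generic. They then solve the problem for the codes in the ground model, and decode the solution. We do the same with permutations. Here one code describes a whole subset of $\kappa$, and the decoding may fail at boundedly many steps. The group absorbs this error, so we do not need their assumption that the measure is $\lambda^+$-directed. The part of their universal edge colored graph is played by a table of codes lying in the ultrapower.

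Several other ingredients are borrowed. The erasure of intermediate results in Claim \ref{group} is Bennett's device from reversible computation \cite{Ben}. Claim \ref{lower}(2) uses the usual J\'onsson algebra on a finite successor. The counting in Claim \ref{silver} is that of the combinatorial proofs of Silver's theorem \cite{BP,GH}. Normal ultrapowers containing $\cP(\lambda)$ for some $\lambda>\kappa$ were studied in \cite{Cu93,HH}. The forcing of Definition \ref{loc} is a variant of localization forcing (see \cite{BBFM}). Stopping a long iteration at a point of chosen cofinality, to which a measure reflects, goes back to D\v zamonja and Shelah \cite{DS}; see also \cite{BFFM}.

Section 1 contains the group theory, defines $(U,\sigma)$-systems, and bounds $c(\Sym(\kappa))$ from both sides after forcing with one. Section 2 checks that three classical forcings are such systems. Section 3 constructs measures for which the two bounds meet.

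\subsection{Preliminaries}

In a forcing notion, $p\le q$ means that $q$ is stronger. By $\cH(\mu)$ we denote the family of sets of hereditary cardinality less than $\mu$. For a normal measure $U$ on $\kappa$, the transitive ultrapower is $N_U$ and its embedding is $j_U$. Recall that $V_{\kappa+1}\in N_U$. For sequences of length $\sigma$, we write $\eta=^*\eta'$ if they agree outside a bounded subset of $\sigma$.

We quote the following results.

\begin{fact}[\cite{MN}; see also \cite{Ber}]\label{mn}
Let $\Omega$ be infinite.
\begin{enumerate}
\item $c(\Sym(\Omega))>|\Omega|$.
\item Let $G\le\Sym(\Omega)$ and $B\subseteq\Omega$ with $|B|=|\Omega\setminus B|=|\Omega|$. If every permutation of $B$ extends to a member of $G$, then $G$ and one further element generate $\Sym(\Omega)$.
\end{enumerate}
\end{fact}

\begin{fact}\label{sc}
Let $\kappa$ be supercompact.
\begin{enumerate}
\item \textup{(Laver \cite{La})} For each $\sigma<\kappa$ there is a $<\sigma^+$-closed forcing of size $\kappa$ after which $\kappa$ is supercompact and remains so under all $<\kappa$-directed closed forcing.
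\item \textup{(Solovay; see \cite{SRK})} Every set of hereditary cardinality at most $2^\kappa$ belongs to $N_U$ for some normal measure $U$ on $\kappa$.
\end{enumerate}
\end{fact}

\begin{fact}[Gitik and Woodin \cite{Gi89,Gi91}; for (c) see also \cite{FH}]\label{gitik}
The following are equiconsistent:
\begin{enumerate}
\item[(a)] there is $\kappa$ with $o(\kappa)=\kappa^{++}$;
\item[(b)] there is a strong limit singular $\mu$ with $2^\mu>\mu^+$;
\item[(c)] there is a measurable $\kappa$ such that $2^\nu=\nu^{++}$ for every inaccessible $\nu\le\kappa$.
\end{enumerate}
\end{fact}

\section{The frame and its consequences for the symmetric group}

\subsection{From subgroups to sequences}

There are two reductions. The first is in ZFC and replaces permutations by sequences of length $\cf(\mu)$. The second takes place in a Prikry-type extension and replaces these sequences by ground model codes.

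In this subsection $\mu$ is a strong limit singular cardinal, $\sigma=\cf(\mu)$ and $\Pi={}^\sigma\cH(\mu)$. Note that $|\cH(\mu)|=\mu^{<\sigma}=\mu$.

\begin{definition}\label{filt}
1) An \emph{operation} is a map $\Phi:\Pi^n\to\Pi$, where $1\le n<\omega$, of the form
\[
\Phi(\eta_1,\dots,\eta_n)(i)=F\bigl(i,\eta_1(h(i)),\dots,\eta_n(h(i))\bigr)
\]
for some $h:\sigma\to\sigma$ and $F:\sigma\times\cH(\mu)^n\to\cH(\mu)$. If $h$ is not mentioned, it is the identity. If $F$ is only partly specified, its other values are $0$.

\noindent
2) A \emph{$\lambda$-filtration} is a $\subseteq$-increasing sequence $\langle A_\alpha:\alpha<\lambda\rangle$ such that:
\begin{enumerate}
\item[(a)] each $A_\alpha$ is a proper subset of $\Pi$, and $\bigcup_{\alpha<\lambda}A_\alpha=\Pi$;
\item[(b)] for each operation $\Phi$, the set $A_\alpha$ is closed under $\Phi$ for all large enough $\alpha$.
\end{enumerate}
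\end{definition}

\begin{observation}\label{obs}
Let $\lambda>\mu$ be regular and let $\langle A_\alpha:\alpha<\lambda\rangle$ be a $\lambda$-filtration. Fix at most $\mu$ members of $\Pi$, at most $\mu$ operations, and an increasing sequence $\langle\rho_i:i<\sigma\rangle$ cofinal in $\mu$. Then for all large enough $\alpha$:
\begin{enumerate}
\item[(a)] $A_\alpha$ contains the given members and is closed under the given operations;
\item[(b)] $A_\alpha$ is closed under $=^*$;
\item[(c)] there is $y\subseteq\mu$ with $\langle y\cap\rho_i:i<\sigma\rangle\notin A_\alpha$.
\end{enumerate}
\end{observation}

\begin{proof}
Clause (a) holds because $\cf(\lambda)>\mu$. For (b), apply (a) to the $\mu$ operations which overwrite a proper initial segment by a fixed sequence.

For (c), fix a bijection $d:\sigma\times\cH(\mu)\to\mu$. Let $F(i,z)$ be the unique $x$ with $d(i,x)\in z$, when there is exactly one. For $h:\sigma\to\sigma$ let $\Phi_h$ be the operation given by $F$ and $h$. There are $2^\sigma<\mu$ of these, so for large $\alpha$ all of them preserve $A_\alpha$. Take $\eta\in\Pi\setminus A_\alpha$ and put $y=\{d(i,\eta(i)):i<\sigma\}$. Choose $h$ with $d(i,\eta(i))<\rho_{h(i)}$ for all $i$. Then $\Phi_h(\langle y\cap\rho_i:i<\sigma\rangle)=\eta$, so $y$ is as required.
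\end{proof}

\begin{claim}\label{group}
If $\lambda=c(\Sym(\mu))$, then there is a $\lambda$-filtration.
\end{claim}

\begin{proof}
Let $\Omega_0=\sigma\times{}^{<\omega}\cH(\mu)$, and let $\Omega\supseteq\Omega_0$ satisfy $|\Omega\setminus\Omega_0|=\mu$. Write $\Sym(\Omega)$ as the union of an increasing chain $\langle G_\alpha:\alpha<\lambda\rangle$ of proper subgroups.

By a \emph{partial injection} of a set we mean an injection from a subset of it into it. Let $M_\alpha$ consist of the partial injections of $\Omega_0$ which extend to a member of $G_\alpha$. Then:
\begin{enumerate}
\item[$(*)_1$] the sets $M_\alpha$ increase, each is closed under composition and inverses, and every partial injection of $\Omega_0$ lies in one of them.
\end{enumerate}
[For the last part, the complements in $\Omega$ of the domain and of the range both have size $\mu$, so the map extends to a permutation of $\Omega$.]

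For $\eta\in\Pi$ define $p_\eta:\Omega_0\to\Omega_0$ by $p_\eta(i,s)=(i,s\cat\langle\eta(i)\rangle)$, and put
\[
A_\alpha=\{\eta\in\Pi:p_\eta\in M_\alpha\}.
\]
These sets increase and their union is $\Pi$.
\begin{enumerate}
\item[$(*)_2$] Each operation preserves $A_\alpha$ for all large enough $\alpha$.
\end{enumerate}
Let $\Phi$ be given by $F$ and $h$. Define partial injections $a,b$ of $\Omega_0$ by
\begin{align*}
a(i,s)&=(h(i),s\cat\langle i\rangle),\\
b(j,s\cat\langle i,x_1,\dots,x_n\rangle)&=(j,s\cat\langle F(i,x_1,\dots,x_n),i,x_1,\dots,x_n\rangle),
\end{align*}
where $i,j<\sigma$. Suppose that $a,b\in M_\alpha$ and $\eta_1,\dots,\eta_n\in A_\alpha$. Then $q=p_{\eta_n}\circ\dots\circ p_{\eta_1}\circ a$ belongs to $M_\alpha$, and
\[
q(i,s)=\bigl(h(i),s\cat\langle i,\eta_1(h(i)),\dots,\eta_n(h(i))\rangle\bigr).
\]
For $\eta=\Phi(\eta_1,\dots,\eta_n)$ we therefore have $b\circ q=q\circ p_\eta$. So $p_\eta=q^{-1}\circ b\circ q\in M_\alpha$, which proves $(*)_2$.

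It remains to show that each $A_\alpha$ is proper. Fix increasing cardinals $\langle\mu_i:i<\sigma\rangle$ cofinal in $\mu$, with $\mu_0\ge\sigma$. Put
\[
B_i=\{(i,\langle\zeta\rangle):\zeta<\mu_i\},\qquad B=\bigcup_{i<\sigma}B_i.
\]
Partition $B_i$ into sets $C_{ij}$, for $j<\sigma$, with $|C_{ij}|=\min(\mu_i,\mu_j)$. Let $\tau$ be a permutation of $B$ mapping each $C_{ij}$ onto $C_{ji}$. Define a partial injection $u$ of $\Omega_0$ by
\[
u(i,\langle\zeta,w\rangle)=(i,\langle w(\zeta),w\rangle),
\]
where $w$ is a partial injection of $\mu_i$ and $\zeta$ is in its domain.

Suppose that $A_\alpha=\Pi$. By increasing $\alpha$ we may assume that $\tau,u\in M_\alpha$. Call a partial injection of $B$ a \emph{block map} if, for each $i$, it sends points of $B_i$ to points of $B_i$.
\begin{enumerate}
\item[$(*)_3$] Every block map belongs to $M_\alpha$.
\end{enumerate}
[A block map is given by a sequence $\eta\in\Pi$ in which $\eta(i)$ is a partial injection of $\mu_i$. It equals $p_\eta^{-1}\circ u\circ p_\eta$.]
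\begin{enumerate}
\item[$(*)_4$] Every permutation $\pi$ of $B$ belongs to $M_\alpha$.
\end{enumerate}
[The set $B_i\cap\pi^{-1}[B_j]$ has size at most $|C_{ij}|$. So there is a block map $r$ with domain $B$ sending this set into $C_{ij}$, for all $i,j$. For every $x\in B$ the points $\tau(r(x))$ and $\pi(x)$ lie in the same $B_j$. Hence $\ell=\pi\circ(\tau\circ r)^{-1}$ is a block map, and $\pi=\ell\circ\tau\circ r$.]

By $(*)_4$ and Fact \ref{mn}(2), $G_\alpha$ and one more element generate $\Sym(\Omega)$. That element lies in some $G_\beta$ with $\beta\ge\alpha$. Then $G_\beta=\Sym(\Omega)$, a contradiction.
\end{proof}

\subsection{From sequences to codes}

The next definition is modeled on \cite[Definition 1.1]{PS}. Clause (c)$(\beta)$ corresponds to clause (g) there. The sets $V_\nu$ are always computed in the ground model $\bfV$.

\begin{definition}\label{system}
Let $U$ be a normal measure on $\kappa$ and let $\sigma<\kappa$ be regular. A pair $(\bbR,\st)$ is a \emph{$(U,\sigma)$-system} when:
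\begin{enumerate}
\item[(a)] $\bbR\subseteq\cH(\kappa^+)$ is a forcing notion;
\item[(b)] $\st:\bbR\to V_\kappa$, and any two conditions with the same value of $\st$ are compatible;
\item[(c)] in every generic extension $\bfV[\bfG]$ by $\bbR$, $\kappa$ is a strong limit cardinal of cofinality $\sigma$, and there are increasing sequences $\langle\rho_i:i<\sigma\rangle$ and $\langle\kappa_i:i<\sigma\rangle$ cofinal in $\kappa$ and a function $E:\sigma\times V_\kappa\to\cH(\kappa)$ such that:
\begin{enumerate}
\item[$(\alpha)$] every $A\in U$ contains $\kappa_i$ for all large enough $i$;
\item[$(\beta)$] for every $y\subseteq\kappa$ in $\bfV[\bfG]$ there is $C\subseteq V_\kappa$ in $\bfV$ such that $y\cap\rho_i=E(i,C\cap V_{\kappa_i})$ for all large enough $i$.
\end{enumerate}
\end{enumerate}
\end{definition}

By (b), $\bbR$ has the $\kappa^+$-c.c. So it preserves cardinals and cofinalities above $\kappa$. By (a) and a count of nice names, it also preserves the value of $2^\kappa$.

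In the next three claims $(\bbR,\st)$ is a $(U,\sigma)$-system and $\bfG\subseteq\bbR$ is generic over $\bfV$.

\begin{claim}\label{codes}
In $\bfV[\bfG]$ let $\lambda=c(\Sym(\kappa))$. Then in $\bfV[\bfG]$ the set $V_{\kappa+1}$ is the union of an increasing chain $\langle D_\alpha:\alpha<\lambda\rangle$ of proper subsets with the following property. Every function $\Psi:(V_{\kappa+1})^n\to V_{\kappa+1}$ in $N_U$ preserves $D_\alpha$ for all large enough $\alpha$.
\end{claim}

\begin{proof}
By Fact \ref{mn}(1), $\lambda>\kappa$. Take a $\lambda$-filtration $\langle A_\alpha:\alpha<\lambda\rangle$ from Claim \ref{group}. For $C\in V_{\kappa+1}$ let $\eta_C=\langle C\cap V_{\kappa_i}:i<\sigma\rangle$, and put
\[
D_\alpha=\{C\in V_{\kappa+1}:\eta_C\in A_\alpha\}.
\]
These sets increase and cover $V_{\kappa+1}$.

For large $\alpha$, the set $A_\alpha$ is closed under $=^*$ and under the operation given by $E$. If $D_\alpha=V_{\kappa+1}$ for such an $\alpha$, then clause $(\beta)$ puts $\langle y\cap\rho_i:i<\sigma\rangle$ in $A_\alpha$ for every $y\subseteq\kappa$. By Observation \ref{obs}(c) this is impossible for large $\alpha$. So every $D_\alpha$ is proper.

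Now write $\Psi=j_U(\psi)(\kappa)$, where $\psi(\nu):(V_{\nu+1})^n\to V_{\nu+1}$. Let $\Phi$ be the operation given by $F(i,\bar x)=\psi(\kappa_i)(\bar x)$. Since $j_U(C)\cap V_\kappa=C$ for $C\subseteq V_\kappa$, \L o\'s's theorem gives
\[
\{\nu<\kappa:\psi(\nu)(C_1\cap V_\nu,\dots,C_n\cap V_\nu)=\Psi(C_1,\dots,C_n)\cap V_\nu\}\in U
\]
for all $C_1,\dots,C_n\in V_{\kappa+1}$. By clause $(\alpha)$,
\[
\Phi(\eta_{C_1},\dots,\eta_{C_n})=^*\eta_{\Psi(C_1,\dots,C_n)}.
\]
So $\Psi$ preserves $D_\alpha$ whenever $A_\alpha$ is closed under $\Phi$ and $=^*$.
\end{proof}

\begin{claim}\label{lower}
\begin{enumerate}
\item If $\lambda>\kappa$ is regular and $\cP(\lambda)^{\bfV}\subseteq N_U$, then $c(\Sym(\kappa))\ne\lambda$ in $\bfV[\bfG]$.
\item If $1\le n<\omega$ and both $\bfV$ and $N_U$ satisfy $2^\kappa=\kappa^{+n}$, then $c(\Sym(\kappa))=\kappa^{+n}$ in $\bfV[\bfG]$.
\end{enumerate}
\end{claim}

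\begin{proof}
(1) Suppose that $c(\Sym(\kappa))=\lambda$, and take the chain of Claim \ref{codes}. Since $\lambda\le2^\kappa$, there is in $\bfV$ a one-to-one sequence $\langle x_\beta:\beta<\lambda\rangle$ in $V_{\kappa+1}$. In $\bfV[\bfG]$ choose $\alpha(\beta)\in[\beta,\lambda)$ and $y_\beta$ with
\[
x_\beta\in D_{\alpha(\beta)},\qquad y_\beta\in V_{\kappa+1}\setminus D_{\alpha(\beta)}.
\]
By the $\kappa^+$-c.c.\ there is in $\bfV$ a table $\langle z_{\beta,\zeta}:\beta<\lambda,\ \zeta<\kappa\rangle$ of members of $V_{\kappa+1}$ such that $y_\beta\in\{z_{\beta,\zeta}:\zeta<\kappa\}$ for every $\beta$.

The table and the sequence of the $x_\beta$ are coded by subsets of $\lambda$, so they belong to $N_U$. Hence for each $\zeta<\kappa$ there is $\Psi_\zeta:V_{\kappa+1}\to V_{\kappa+1}$ in $N_U$ with $\Psi_\zeta(x_\beta)=z_{\beta,\zeta}$ for all $\beta$. For large $\beta$, all these $\kappa$ functions preserve $D_{\alpha(\beta)}$. Then $y_\beta\in D_{\alpha(\beta)}$, a contradiction.

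(2) Since $\cP(\kappa)\subseteq N_U$, we have $(\kappa^{+n})^{N_U}\ge\kappa^{+n}$. Every cardinal of $\bfV$ is a cardinal of $N_U$, so the two models have the same cardinals up to $\kappa^{+n}$. Identify $V_{\kappa+1}$ with $\kappa^{+n}$ by a bijection in $N_U$. Choose in $N_U$ bijections $e_\gamma:|\gamma|\to\gamma$ for $\gamma<\kappa^{+n}$.

Suppose that $\lambda=c(\Sym(\kappa))<\kappa^{+n}$, and take the chain of Claim \ref{codes}. For large $\alpha$, the set $D=D_\alpha$ has size $\kappa^{+n}$, includes $\kappa$, and is closed under the functions $(\gamma,\xi)\mapsto e_\gamma(\xi)$ and $(\gamma,\xi)\mapsto e_\gamma^{-1}(\xi)$. We show by induction on $k\le n$:
\begin{enumerate}
\item[$(*)_k$] if $|D\cap\kappa^{+k}|=\kappa^{+k}$, then $\kappa^{+k}\subseteq D$.
\end{enumerate}
This is given for $k=0$. Suppose that $|D\cap\kappa^{+k+1}|=\kappa^{+k+1}$. Pick $\gamma\in D\cap\kappa^{+k+1}$ with $|D\cap\gamma|=\kappa^{+k}$. Applying $e_\gamma^{-1}$ and $(*)_k$, we get $\kappa^{+k}\subseteq D$. Applying $e_{\gamma'}$, we get $\gamma'\subseteq D$ for every $\gamma'\in D\cap\kappa^{+k+1}$. These $\gamma'$ are cofinal in $\kappa^{+k+1}$, so $(*)_{k+1}$ holds.

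By $(*)_n$ the set $D$ is not proper, a contradiction. Thus $\kappa^{+n}\le c(\Sym(\kappa))\le2^\kappa=\kappa^{+n}$.
\end{proof}

\begin{claim}\label{upper}
Let $\theta$ be regular. Assume that in $\bfV$ the structure
\[
(\cH(\kappa^+),\in,\bbR,\le_{\bbR},\st)
\]
is the union of an increasing chain $\langle H_\varepsilon:\varepsilon<\theta\rangle$ of proper elementary substructures, each including $V_\kappa$. Then $c(\Sym(\kappa))\le\theta$ in $\bfV[\bfG]$.
\end{claim}

\begin{proof}
By a \emph{nice name} we mean a function $\tau$ assigning an antichain of $\bbR$ to each pair in $\kappa\times\kappa$. Its value is
\[
\tau[\bfG]=\{(\xi,\zeta):\tau(\xi,\zeta)\cap\bfG\neq\emptyset\}.
\]
Nice names belong to $\cH(\kappa^+)$, and every binary relation on $\kappa$ in $\bfV[\bfG]$ has one.

A condition $p$ forces $(\xi,\zeta)\in\tau$ exactly when $\tau(\xi,\zeta)$ is predense above $p$. So the statements
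\[
\Vdash\tau_3=\tau_1\circ\tau_2,\qquad\Vdash\tau_2=\tau_1^{-1},\qquad p\Vdash\tau=\check z
\]
are first order over our structure, where $z\subseteq\kappa\times\kappa$. By elementarity,
\[
G_\varepsilon=\Sym(\kappa)\cap\{\tau[\bfG]:\tau\in H_\varepsilon\text{ is a nice name}\}
\]
is a subgroup of $\Sym(\kappa)$ in $\bfV[\bfG]$. These subgroups increase and cover the group.

We check that $G_\varepsilon$ is proper. Every member of $\cH(\kappa^+)^{\bfV}$ is definable in the structure from a subset of $\kappa$, hence from a permutation of $\kappa$. So some permutation $z\in\bfV$ of $\kappa$ is outside $H_\varepsilon$. Suppose that $z=\tau[\bfG]$ with $\tau\in H_\varepsilon$, and let $p$ force this. By Definition \ref{system}(b), $z$ is the only $z'\subseteq\kappa\times\kappa$ such that some $q$ with $\st(q)=\st(p)$ forces $\tau=\check z'$. The parameters $\tau$ and $\st(p)$ are in $H_\varepsilon$. So $z\in H_\varepsilon$, a contradiction.
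\end{proof}

\subsection{A ZFC counterpart}

At uncountable cofinality, Fodor's lemma can replace the measure in Claim \ref{lower}(2).

\begin{claim}\label{silver}
We have $c(\Sym(\mu))=\mu^{+n}$ when:
\begin{enumerate}
\item[(a)] $\mu$ is a strong limit singular cardinal and $\sigma=\cf(\mu)>\aleph_0$;
\item[(b)] $1\le n<\omega$ and $2^\mu=\mu^{+n}$;
\item[(c)] $2^\nu\le\nu^{+n}$ for stationarily many cardinals $\nu<\mu$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\langle\mu_i:i<\sigma\rangle$ be an increasing continuous sequence of infinite cardinals cofinal in $\mu$. The set $S_0=\{i:2^{\mu_i}\le\mu_i^{+n}\}$ is stationary. Fix injections $d_i:\cP(\mu_i)\to\mu_i^{+n}$ for $i\in S_0$, and injections $e_\gamma:\gamma+1\to\max(|\gamma|,\aleph_0)$ for $\gamma<\mu$. Consider the following operations, with value $0$ where the formula makes no sense:
\begin{align*}
(f*g)(i)&=e_{f(i)}(g(i)),\\
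(f\diamond g)(i)&=e_{f(i)}^{-1}(g(i)),\\
\Phi_T(f)(i)&=d_j^{-1}(f(j))\cap\mu_i,\quad\text{where }j=\min(T\setminus i).
\end{align*}
Here $T$ ranges over the unbounded subsets of $S_0$. For $y\subseteq\mu$ let $f_y(i)=d_i(y\cap\mu_i)$ for $i\in S_0$, and $f_y(i)=0$ otherwise.

Suppose that $\lambda=c(\Sym(\mu))<\mu^{+n}$. By Claim \ref{group} and Observation \ref{obs}, a late enough member $A$ of a $\lambda$-filtration satisfies:
\begin{enumerate}
\item[$(*)_1$] $A$ is closed under the operations above, and contains all sequences of ordinals which are bounded below $\mu$;
\item[$(*)_2$] $f_y\in A$ for $\mu^{+n}$ many $y$;
\item[$(*)_3$] $\langle y\cap\mu_i:i<\sigma\rangle\notin A$ for some $y\subseteq\mu$.
\end{enumerate}

For stationary $S\subseteq\sigma$, let $\Pi_{k,S}$ be the set of $f\in\Pi$ with $f(i)\in\mu_i^{+k}$ for all $i\in S$. A \emph{$(k,S)$-family} is a subset of $\Pi_{k,S}$ in which any two members agree only on a nonstationary part of $S$. We prove by induction on $k$, for all stationary $S$:
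\begin{enumerate}
\item[$(\mathrm a)_k$] every $(k,S)$-family has size at most $\mu^{+k}$;
\item[$(\mathrm b)_k$] if $A$ includes a $(k,S)$-family of size $\mu^{+k}$, then every $g\in\Pi_{k,S}$ agrees with a member of $A$ on a stationary subset of $S$.
\end{enumerate}

By Fodor's lemma, each member of $\Pi_{0,S}$ is bounded below $\mu$ on a stationary subset of $S$. There are only $\mu$ bounded partial functions from $\sigma$ to $\mu$. This gives $(\mathrm a)_0$, and with $(*)_1$ it gives $(\mathrm b)_0$.

Assume both statements for $k$, and let $\cF$ be a $(k+1,S)$-family. Write $g<_Sf$ if $g(i)<f(i)$ for all but nonstationarily many $i\in S$.
\begin{enumerate}
\item[$(*)_4$] For $g\in\Pi_{k+1,S}$, all but at most $\mu^{+k}$ members $f$ of $\cF$ satisfy $g<_Sf$.
\end{enumerate}
[Let $T\subseteq S$ be stationary. The map $f\mapsto g*f$ is one-to-one on the set of $f\in\cF$ with $f\le g$ on $T$, and the image of this set is a $(k,T)$-family. Now use $(\mathrm a)_k$ and $2^\sigma<\mu$.]

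If $|\cF|>\mu^{+k+1}$, take $\cF_0\subseteq\cF$ of size $\mu^{+k+1}$. By $(*)_4$, some $f\in\cF$ is $<_S$-above all members of $\cF_0$. This contradicts $(*)_4$ for $g=f$, and proves $(\mathrm a)_{k+1}$.

For $(\mathrm b)_{k+1}$, let $\cF\subseteq A$ have size $\mu^{+k+1}$ and let $g\in\Pi_{k+1,S}$. Take $\cF_0\subseteq\cF$ of size $\mu^{+k}$. By $(*)_4$, some $f\in\cF$ is $<_S$-above all members of $\cF_0\cup\{g\}$. Let $T=\{i\in S:g(i)<f(i)\}$. Then $\{f*f':f'\in\cF_0\}\subseteq A$ is a $(k,T)$-family of size $\mu^{+k}$. By $(\mathrm b)_k$, the sequence $f*g$ agrees with some $g'\in A$ on a stationary subset of $T$. On that subset $g$ agrees with $f\diamond g'\in A$. This completes the induction.

The sequences $f_y$ are distinct and form an $(n,S_0)$-family. Let $y\subseteq\mu$. By $(*)_2$ and $(\mathrm b)_n$, the sequence $f_y$ agrees with some $f\in A$ on a stationary $T\subseteq S_0$. Then $\langle y\cap\mu_i:i<\sigma\rangle=\Phi_T(f)\in A$. This contradicts $(*)_3$.
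\end{proof}

\begin{discussion}
For each $n\ge2$, Merimovich \cite{Me} constructed from large cardinals a model in which $2^\nu=\nu^{+n}$ for all infinite $\nu$. By Claim \ref{silver}, that model satisfies $c(\Sym(\mu))=\mu^{+n}$ at every singular $\mu$ of uncountable cofinality, for instance at $\aleph_{\omega_1}$. Conclusion \ref{A} shows that clause (c) of the claim cannot be dropped.
\end{discussion}

\begin{question}
Assume that GCH holds below $\aleph_\omega$ and $2^{\aleph_\omega}=\aleph_{\omega+2}$. Must $c(\Sym(\aleph_\omega))=\aleph_{\omega+2}$?
\end{question}

\section{Three classical forcings fit the frame}

\subsection{The forcings}

In each of the following forcings a condition is a pair $(s,u)$. The \emph{stem} $s\in V_\kappa$ lists inaccessible cardinals $\nu_0<\dots<\nu_{l-1}$, its \emph{points}, with some further data. The \emph{upper part} $u$ includes a set $A$ of inaccessible cardinals $\nu<\kappa$ with $s\in V_\nu$. We put $\st(s,u)=s$.

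\begin{enumerate}
\item[(P)] \emph{Prikry forcing} for a normal measure $U$ on $\kappa$. Here $\sigma=\omega$, there are no further data, and $u=A\in U$. An extension appends points from $A$ and shrinks $A$.
\smallskip

\item[(M)] \emph{Magidor forcing.} Here $\sigma<\kappa$ is regular and uncountable. The parameter is a coherent sequence $\langle U(\nu,i):\nu\le\kappa,\ i<o(\nu)\rangle$ of normal measures with $o(\kappa)=\sigma$, and $U=U(\kappa,0)$. Only points $\nu>\sigma$ with $o(\nu)<\sigma$ are used. We have $u=A\in\bigcap_{i<\sigma}U(\kappa,i)$. A point $\nu_r$ with $o(\nu_r)>0$ carries a set in $\bigcap_{i<o(\nu_r)}U(\nu_r,i)$ lying above the earlier points. An extension shrinks the sets and inserts new points. A new point and its set are taken from the set carried by the next old point, or from $A$ if there is no later old point. Nothing can be inserted directly before a point $\nu$ with $o(\nu)=0$.
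\smallskip

\item[(C)] \emph{Prikry forcing with collapses.} Here $\sigma=\omega$. The parameters are a normal measure $U$, a number $2\le k<\omega$, and a filter $K\in\bfV$ which is generic over $N_U$ for $\Col(\kappa^{+k},{<}j_U(\kappa))^{N_U}$. The stem carries $g_{-1}\in\Col(\omega_1,{<}\nu_0)$ and $g_r\in\Col(\nu_r^{+k},{<}\nu_{r+1})$ for $r<l$, where $\nu_l$ stands for $\kappa$. We have $u=(A,Q)$, where $A\in U$, $Q(\nu)\in\Col(\nu^{+k},{<}\kappa)$ for $\nu\in A$, and $[Q]_U\in K$. An extension strengthens the $g_r$ and appends points $\nu\in A$, each followed by a collapse condition extending $Q(\nu)$. It also shrinks $A$ and strengthens $Q$ pointwise.
\end{enumerate}

An extension is \emph{direct} if it has no new points. For the next fact see \cite[\S\S1.1, 5]{Gi10} and \cite{Ma} for (P) and (M). The forcing (C) is due to Woodin, following Magidor; see \cite{Gi89,Cu92,HU}. The value of $k\ge2$ plays no role in the proofs.

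\begin{fact}\label{known}
For each of \textup{(P)}, \textup{(M)}, \textup{(C)}:
\begin{enumerate}
\item every condition has a direct extension deciding a given sentence;
\item the points of the conditions in a generic filter form an increasing continuous sequence $\langle\rho_i:i<\sigma\rangle$ cofinal in $\kappa$, and $\kappa$ becomes a strong limit cardinal of cofinality $\sigma$;
\item in \textup{(M)}, $o(\rho_{i+1})=0$ for all $i$; in \textup{(C)}, $\kappa$ becomes $\aleph_\omega$.
\end{enumerate}
\end{fact}

We also recall that a sequence of $\sigma<\kappa$ normal measures on $\kappa$ which increases in the Mitchell order is the top row of a coherent sequence (see \cite[Subclaim 2.3]{PS}).

\subsection{Reading a subset of $\kappa$}

\begin{claim}\label{fit}
Each of \textup{(P)}, \textup{(M)}, \textup{(C)} is a $(U,\sigma)$-system.
\end{claim}

\begin{proof}
Any two upper parts have a common strengthening, so clauses (a) and (b) of Definition \ref{system} hold. Let $\bfG$ be generic, let $\rho_i$ be as in Fact \ref{known}, and put $\kappa_i=\rho_{i+1}$. Clause (c)$(\alpha)$ holds by density. In case (M), given $A\in U$, apply density to the set $A\cup\{\nu:o(\nu)>0\}$ and use $o(\kappa_i)=0$.

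If $\nu$ is a point of a condition $q$, let $q\rest\nu$ be the part of the stem of $q$ before $\nu$. It is a stem and belongs to $V_\nu$. In $\bfV[\bfG]$ define
\begin{align*}
S_i&=\{q\rest\kappa_i:q\in\bfG\text{ and }\rho_i,\kappa_i\text{ are points of }q\},\\
E(i,D)&=\{\xi<\rho_i:(s,\xi)\in D\text{ for some }s\in S_i\}.
\end{align*}

To verify (c)$(\beta)$, let $\dot y$ be a name for a subset $y$ of $\kappa$. Work in $\bfV$. For a stem $s$ and $\xi<\kappa$, call $(s,\xi)$ \emph{settled} if some condition with stem $s$ decides ``$\xi\in\dot y$''. In that case fix such a condition $(s,u_{s,\xi})$. Let
\[
C=\{(s,\xi):(s,\xi)\text{ is settled and }(s,u_{s,\xi})\Vdash\xi\in\dot y\}\subseteq V_\kappa.
\]
By Fact \ref{known}(1), there is a function $t$ such that $t(s,\xi)$ is a strengthening of the stem $s$ with the same points, and $(t(s,\xi),\xi)$ is settled.
\begin{enumerate}
\item[$(*)_1$] There is an upper part $u^*$ with the following property. If $x=(s,\xi)$ is settled and $x\in V_\nu$, then the restriction of $u^*$ to $[\nu,\kappa)$ is at least as strong as $u_x$.
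\end{enumerate}
[Let $A_x$ be the set in $u_x$. In cases (P) and (M) take the diagonal intersection
\[
A^*=\{\nu:\nu\in A_x\text{ for every settled }x\in V_\nu\}.
\]
In case (C), the set of the conditions $[Q_x]_U$ has size at most $\kappa$, so it belongs to $N_U$. It is a subset of the generic filter $K$, so its union is a condition $[Q^*]_U\in K$. Shrink each $A_x$ so that $Q^*(\nu)\supseteq Q_x(\nu)$ on it, and then take $(A^*,Q^*)$.]

By density, some $p\in\bfG$ has an upper part at least as strong as $u^*$. For all large enough $i$, every point of $p$ is below $\rho_i$. By $(\alpha)$, the set $V_{\kappa_i}$ is closed under $t$ for all large enough $i$. Fix $i$ with both properties, and fix $\xi<\rho_i$.
\begin{enumerate}
\item[$(*)_2$] If $s\in S_i$ and $(s,\xi)$ is settled, then $(s,u_{s,\xi})\in\bfG$.
\end{enumerate}
[Take $q\in\bfG$ extending both $p$ and a condition witnessing $s\in S_i$. Then $q\rest\kappa_i$ is at least as strong as $s$ and has the same last point. The rest of $q$, from the point $\kappa_i$ on, obeys the upper part of $p$, hence obeys $u^*$. Since $(s,\xi)\in V_{\kappa_i}$, it obeys $u_{s,\xi}$ by $(*)_1$. So $q\ge(s,u_{s,\xi})$.]
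\begin{enumerate}
\item[$(*)_3$] There is $s\in S_i$ such that $(s,\xi)$ is settled.
\end{enumerate}
[Take $q_0\in\bfG$ having the ordinals $\rho_i$ and $\kappa_i$ as points. Given $q\ge q_0$, replace $q\rest\kappa_i$ by $t(q\rest\kappa_i,\xi)$. The new part lies in $V_{\kappa_i}$, so the result is a condition $q'\ge q$, and $(q'\rest\kappa_i,\xi)$ is settled. Such conditions $q'$ are therefore dense above $q_0$, and one of them is in $\bfG$.]

If $\xi\in E(i,C\cap V_{\kappa_i})$, then $\xi\in y$ by $(*)_2$. Conversely, let $\xi\in y$ and take $s$ as in $(*)_3$. By $(*)_2$, the condition $(s,u_{s,\xi})$ is in $\bfG$, so its decision is positive. Thus $(s,\xi)\in C\cap V_{\kappa_i}$. We have shown that $y\cap\rho_i=E(i,C\cap V_{\kappa_i})$.
\end{proof}

\section{Preparing the measure}

\subsection{A long iteration}

In this subsection and the next we work over a model $\bfV_1$ in which:
\begin{enumerate}
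\item[$\boxplus$] $\kappa$ is supercompact and remains so after $<\kappa$-directed closed forcing, GCH holds at all cardinals $\ge\kappa$, and $\kappa<\theta=\cf(\theta)\le\cf(\chi)$.
\end{enumerate}
Thus $\chi^\kappa=\chi^{<\theta}=\chi$. Using a fixed bijection between $\kappa$ and $\kappa\times V_\kappa$, we code each $f:\kappa\to V_\kappa$ by a set $\hat f\subseteq\kappa$. Put $b(\nu)=2^{\max(|\nu|,\aleph_0)}$.

\begin{definition}\label{loc}
1) A condition in $\bbQ$ is a pair $(t,e)$ such that, for some $\gamma<\kappa$:
\begin{enumerate}
\item[(a)] $t$ is a sequence of length $\gamma$, with $t(\nu)\subseteq V_\kappa$ and $|t(\nu)|\le b(\nu)$ for $\nu<\gamma$;
\item[(b)] $e\subseteq{}^\kappa V_\kappa$, and the map $f\mapsto\hat f\cap\gamma$ is one-to-one on $e$.
\end{enumerate}
We let $(t,e)\le(t',e')$ if $t\subseteq t'$, $e\subseteq e'$, and $f(\nu)\in t'(\nu)$ for all $f\in e$ and $\nu\in\operatorname{dom}(t')\setminus\operatorname{dom}(t)$.

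\noindent
2) Let $\langle\bbP_\xi:\xi\le\chi^+\rangle$ be the iteration with supports of size $<\kappa$ in which every iterand is $\bbQ$, as computed at that stage. Fix a generic filter for $\bbP_{\chi^+}$. Let $\bfW_\xi$ be the resulting extension of $\bfV_1$ by $\bbP_\xi$, and put $\bfW=\bfW_{\chi^+}$ and $H_\xi=\cH(\kappa^+)^{\bfW_\xi}$.
\end{definition}

\begin{claim}\label{iter}
\begin{enumerate}
\item Each $\bbP_\xi$ is $<\kappa$-directed closed and has the $\kappa^+$-c.c.
\item The sets $H_\xi$ strictly increase. For $\xi<\chi^+$, the model $\bfW_\xi$ has at most $\chi$ bounded subsets of $\theta$; in particular $|H_\xi|\le\chi$.
\item In $\bfW$, $\kappa$ is supercompact and $2^\kappa=2^\chi=\chi^+$.
\item In $\bfW$, let $\cF\subseteq{}^\kappa V_\kappa$ have size at most $\chi$. Then there is $\langle T(\nu):\nu<\kappa\rangle$ with $|T(\nu)|\le b(\nu)$ such that each $f\in\cF$ satisfies $f(\nu)\in T(\nu)$ for all large enough $\nu$.
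\end{enumerate}
\end{claim}

\begin{proof}
The coordinatewise union of a directed subset of $\bbQ$ of size $<\kappa$ is an upper bound for it. Indeed, clause (b) holds because any two functions in the union appear in a single condition. So $\bbQ$ and the iteration are $<\kappa$-directed closed, and $V_\kappa$ does not change.

Suppose that $t$ satisfies (a) with length $\gamma$, and that $e^*\subseteq{}^\kappa V_\kappa$ has size at most $b(\gamma)$. Extend $t$ by $t'(\nu)=\{f(\nu):f\in e^*\}$, up to any length below $\kappa$ at which the sets $\hat f$, for $f\in e^*$, are separated. Then $(t',e^*)$ extends every condition $(t,e)$ with $e\subseteq e^*$. Clause (b) gives $|e|\le b(\gamma)$ for every condition $(t,e)$. Hence:
\begin{enumerate}
\item[$(*)_1$] conditions of $\bbQ$ with the same first component are compatible;
\item[$(*)_2$] $\bbQ$ adds a sequence $T$ as in (4) for the family of all ground model functions from $\kappa$ to $V_\kappa$.
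\end{enumerate}

Call $p\in\bbP_\xi$ \emph{determined} if $p\rest\beta$ decides the first component of $p(\beta)$ for every $\beta$ in the support of $p$. Such conditions are dense. To see this, use closure to choose $p_0\le p_1\le\cdots$ so that $p_{l+1}\rest\beta$ decides the first component of $p_l(\beta)$ for every $\beta$ in the support of $p_l$. Then take unions at each coordinate.

Since $\kappa^{<\kappa}=\kappa$, the $\Delta$-system lemma shows that among any $\kappa^+$ determined conditions, two have the same first components on the intersection of their supports. By $(*)_1$, a common extension of these two can be chosen by recursion on the coordinates. This proves (1).

By induction on $\xi<\chi^+$, using $\chi^\kappa=\chi$, the forcing $\bbP_\xi$ has a dense subset of size at most $\chi$ and forces $|\bbQ|\le2^\kappa\le\chi$. The bound in (2) follows from $\chi^{<\theta}=\chi$ by counting nice names. The sequence $T$ in $(*)_2$ is new, since otherwise some ground model $f$ would satisfy $f(\nu)\notin T(\nu)$ for all $\nu$. So the sets $H_\xi$ strictly increase.

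It follows that $2^\kappa\ge\chi^+$ in $\bfW$, and counting names gives $2^\chi\le\chi^+$. With $\boxplus$ this proves (3). Finally, by the chain condition, a family $\cF$ as in (4) is included in $\bfW_\xi$ for some $\xi<\chi^+$. Now apply $(*)_2$.
\end{proof}

\begin{claim}\label{measure}
In $\bfW$ there is a normal measure $U$ on $\kappa$ such that:
\begin{enumerate}
\item $\cP(\chi)\subseteq N_U$;
\item for every regular uncountable $\sigma<\kappa$ there is a coherent sequence with $o(\kappa)=\sigma$ and $U(\kappa,0)=U$;
\item if $\chi=\kappa^{+n}$ with $1\le n<\omega$, then there is a filter $K$ generic over $N_U$ for $\Col(\kappa^{+n+1},{<}j_U(\kappa))^{N_U}$.
\end{enumerate}
\end{claim}

\begin{proof}
Since $2^\chi=2^\kappa$, Fact \ref{sc}(2) gives $U$ with $\cP(\chi)\in N_U$. This proves (1). Put $U_0=U$. By the same fact, choose $U_i$ for $0<i<\sigma$ so that $\langle U_{i'}:i'<i\rangle\in N_{U_i}$. This sequence increases in the Mitchell order, which gives (2).

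For (3) we first show:
\begin{enumerate}
\item[$(*)$] every sequence $\langle a_\alpha:\alpha<\gamma\rangle$ in $j_U(V_\kappa)$ with $\gamma\le\chi$ belongs to $N_U$.
\end{enumerate}
Write $a_\alpha=[f_\alpha]_U$ with $f_\alpha:\kappa\to V_\kappa$, and take $T$ for these functions from Claim \ref{iter}(4). Then $[T]_U$ contains every $a_\alpha$, and $N_U$ has an injection $\iota:[T]_U\to\cP(\kappa)$. The sequence $\langle\iota(a_\alpha):\alpha<\gamma\rangle$ is coded by a subset of $\chi$, so it is in $N_U$. This proves $(*)$.

By (1), $(\kappa^{+n+1})^{N_U}=\chi^+$. By $(*)$, the collapse in (3) is therefore $<\chi^+$-closed in $\bfW$. It has $j_U(\kappa)$ maximal antichains in $N_U$, and $|j_U(\kappa)|=2^\kappa=\chi^+$ in $\bfW$. Meeting them one at a time produces $K$.
\end{proof}

\subsection{Stopping the iteration at cofinality $\theta$}

Fix $U$ as in Claim \ref{measure}. Fix also, in $\bfW$, parameters for one of the forcings (P), (M), (C) with this $U$. We regard the parameters as a predicate $Z\subseteq\cH(\kappa^+)^{\bfW}$. It codes $U$ in case (P), and the relation ``$A\in U(\nu,i)$'' in case (M). In case (C) it codes $U$ and the set of functions $Q:\kappa\to V_\kappa$ with $[Q]_U\in K$.

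\begin{claim}\label{cut}
There is $\delta<\chi^+$ such that $Z\cap H_\delta\in\bfW_\delta$ and the following hold in $\bfW_\delta$:
\begin{enumerate}
\item[(a)] $2^\kappa=\chi$;
\item[(b)] $Z\cap H_\delta$ gives parameters for a forcing $\bbR$ of the same kind, with normal measure $U'=U\cap\bfW_\delta$;
\item[(c)] $\cP(\lambda)\subseteq N_{U'}$ for every $\lambda<\theta$;
\item[(d)] $\bbR$ and $\theta$ satisfy the assumption of Claim \ref{upper}.
\end{enumerate}
\end{claim}

\begin{proof}
By the chain condition we have:
\begin{enumerate}
\item[$(*)_1$] if $\delta\le\chi^+$ and $\kappa\le\lambda<\cf(\delta)$, then every subset of $\lambda$ in $\bfW_\delta$ lies in $\bfW_\xi$ for some $\xi<\delta$. In particular, $H_\delta=\bigcup_{\xi<\delta}H_\xi$.
\end{enumerate}
In $\bfW$, each bounded $X\subseteq\theta$ belongs to $N_U$, and $\theta<j_U(\kappa)$. So we can fix $f_X:\kappa\to V_\kappa$ with $[f_X]_U=X$. This includes the case where $X$ is an ordinal below $\theta$.
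\begin{enumerate}
\item[$(*)_2$] There is a club $\Gamma\subseteq\chi^+$ in $\bfV_1$ such that every $\delta\in\Gamma$ with $\cf(\delta)>\kappa$ satisfies:
\begin{enumerate}
\item[(i)] $\delta>\chi$ and $(H_\delta,\in,Z\cap H_\delta)\prec(H_{\chi^+},\in,Z)$;
\item[(ii)] $f_X\in H_\delta$ whenever $\xi<\delta$ and $X\in\bfW_\xi$ is a bounded subset of $\theta$;
\item[(iii)] $Z\cap H_\delta\in\bfW_\delta$.
\end{enumerate}
\end{enumerate}
By $(*)_1$ and Claim \ref{iter}(2), a closure argument in $\bfW$ gives a club for (i) and (ii). By the chain condition, it includes a club from $\bfV_1$.

For (iii), fix a name $\dot Z$ for $Z$. For each $\xi<\chi^+$ fix in $\bfV_1$ a set of at most $\chi$ many $\bbP_\xi$-names whose values are forced to enumerate $H_\xi$. For each such name $\dot a$, fix a maximal antichain of $\bbP_{\chi^+}$ deciding ``$\dot a\in\dot Z$''. All these antichains lie in $\bbP_{\xi'}$ for some $\xi'<\chi^+$. If $\delta$ is closed under $\xi\mapsto\xi'$ and $\cf(\delta)>\kappa$, then $Z\cap H_\delta$ can be computed from the generic filter for $\bbP_\delta$. This proves $(*)_2$.

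Choose in $\bfV_1$ an increasing sequence $\langle\delta_\varepsilon:\varepsilon<\theta\rangle$ of members of $\Gamma$ of cofinality $\kappa^+$, and let $\delta$ be its supremum. Then $\delta\in\Gamma$ and $\cf(\delta)=\theta$. Clause (a) follows from $\delta>\chi$ and Claim \ref{iter}(2).

Clause (b) follows from (i) and (iii), because the requirements on the parameters are first order over $(\cH(\kappa^+),\in,Z)$. This is clear for normality and for coherence below $\kappa$. Coherence at $\kappa$ says that $\{\nu:o(\nu)=i\}\in U(\kappa,i)$ for $i<\sigma$, and that for $i'<i$ and $A\subseteq\kappa$,
\[
A\in U(\kappa,i')\iff\{\nu:A\cap\nu\in U(\nu,i')\}\in U(\kappa,i).
\]
Genericity of the filter $K$ says the following. For every sequence $\langle D_\nu\rangle$ of dense subsets of the forcings $\Col(\nu^{+k},{<}\kappa)$, there is $Q$ with $[Q]_U\in K$ and $\{\nu:Q(\nu)\in D_\nu\}\in U$. All such sequences belong to $\cH(\kappa^+)$.

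For (c), note that $f_\beta\in\bfW_\delta$ for every $\beta<\theta$. A function in $\bfW_\delta$ which is below $f_\beta$ modulo $U$ equals some $f_{\beta'}$ with $\beta'<\beta$ modulo $U$. By induction, $f_\beta$ represents $\beta$ also in the ultrapower $N_{U'}$ of $\bfW_\delta$. Now let $X\in\bfW_\delta$ with $X\subseteq\lambda<\theta$. By $(*)_1$ and (ii), $f_X\in\bfW_\delta$. For $\beta<\lambda$,
\[
\beta\in X\iff\{\nu:f_\beta(\nu)\in f_X(\nu)\}\in U'\iff\beta\in[f_X]_{U'}.
\]
So $X=[f_X]_{U'}\cap\lambda\in N_{U'}$.

For (d), the sequence $\langle H_{\delta_\varepsilon}:\varepsilon<\theta\rangle$ belongs to $\bfW_\delta$. It is strictly increasing, its members include $V_\kappa$, and its union is $H_\delta$. By (i), its members are elementary in $(H_\delta,\in,Z\cap H_\delta)$. The forcing $\bbR$, its order and $\st$ are definable in this structure from parameters in $V_\kappa$. So the chain is as required.
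\end{proof}

\subsection{The consistency results}

\begin{conclusion}\label{A}
Assume GCH, $\kappa$ is supercompact, $\sigma$ and $\theta$ are infinite regular cardinals, and $\sigma<\kappa<\theta\le\cf(\chi)$. Then there is a forcing extension, preserving cardinals $\ge\kappa$ and cofinalities $>\kappa$, in which:
\begin{enumerate}
\item[(a)] $\kappa$ is a strong limit cardinal of cofinality $\sigma$;
\item[(b)] $2^\kappa=\chi$;
\item[(c)] $c(\Sym(\kappa))=\theta$.
\end{enumerate}
\end{conclusion}

\begin{proof}
By Fact \ref{sc}(1), pass to a model $\bfV_1$ of $\boxplus$ in which $\sigma$ is still regular. By Claim \ref{measure}, take parameters in $\bfW$ for (P) if $\sigma=\omega$, and for (M) otherwise. Let $\delta$, $U'$ and $\bbR$ be given by Claim \ref{cut}, and force with $\bbR$ over $\bfW_\delta$. All the forcings used have the $\kappa^+$-c.c.

By Claim \ref{fit}, $\bbR$ is a $(U',\sigma)$-system, so (a) and (b) hold. In the extension, $c(\Sym(\kappa))$ is a regular cardinal above $\kappa$ by Fact \ref{mn}(1). It is not below $\theta$, by Claims \ref{cut}(c) and \ref{lower}(1). It is at most $\theta$, by Claims \ref{cut}(d) and \ref{upper}.
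\end{proof}

\begin{conclusion}\label{B}
Assume GCH, there is a supercompact cardinal, and $1\le m\le n<\omega$. Then in some forcing extension $\aleph_\omega$ is a strong limit,
\[
2^{\aleph_\omega}=\aleph_{\omega+n}\qquad\text{and}\qquad c(\Sym(\aleph_\omega))=\aleph_{\omega+m}.
\]
\end{conclusion}

\begin{proof}
Repeat the preceding proof with $\theta=\kappa^{+m}$, $\chi=\kappa^{+n}$, and the forcing (C) for $k=n+1$. The filter $K$ is supplied by Claim \ref{measure}(3). In the final model $\kappa=\aleph_\omega$, and the cardinals above $\kappa$ are preserved.
\end{proof}

\begin{conclusion}\label{C}
The following are equiconsistent:
\begin{enumerate}
\item[(a)] there is a strong limit singular $\mu$ with $c(\Sym(\mu))>\mu^+$;
\item[(b)] there is a cardinal $\kappa$ with $o(\kappa)=\kappa^{++}$.
\end{enumerate}
\end{conclusion}

\begin{proof}
If (a) holds, then $2^\mu>\mu^+$. So (b) is consistent by Fact \ref{gitik}.

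Conversely, if (b) is consistent, take a model of Fact \ref{gitik}(c) and any normal measure $U$ on $\kappa$. Both $\bfV$ and $N_U$ satisfy $2^\kappa=\kappa^{++}$. By Claims \ref{fit} and \ref{lower}(2), Prikry forcing for $U$ makes $\kappa$ a strong limit singular cardinal with $c(\Sym(\kappa))=\kappa^{++}$.
\end{proof}

\end{document}
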